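# Sharp error bounds for the combined FE–MsFEM, and a resonance-free variant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Wu couple fine finite elements near the boundary with the oversampling multiscale finite element method (MsFEM) in the interior. For coefficients of period $\varepsilon$, their error bound contains a penalty term $H^2/\sqrt\varepsilon$ and a resonance term $\varepsilon/H$. We remove the penalty term for the unchanged method, assuming only $f\in L^2$. We show by an explicit example that every remaining term is sharp, so that classical oversampling has an error floor of order $\sqrt\varepsilon$. We then modify the coarse basis, keeping the same unknowns and supports of size $O(H)$. The modified method attains errors $O(H)$ in energy and $O(H^2)$ in $L^2$ on the whole domain, for all $H\ge C\varepsilon$.

## 1. Setting and results

### 1.1 The method

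Let $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, be a bounded convex polytope. Let $a$ be a symmetric, Lipschitz, $\mathbb Z^n$-periodic matrix field with $0<\lambda\le a\le\Lambda$. Put $a_\varepsilon=a(\cdot/\varepsilon)$ and $L=-\nabla\cdot a_\varepsilon\nabla$. For $f\in L^2(\Omega)$, let $u\in H_0^1(\Omega)$ solve $Lu=f$, and let $u_0$ be the homogenized solution.

Let $\chi$ be the vector of mean-zero periodic correctors and put $\chi_\varepsilon=\varepsilon\chi(\cdot/\varepsilon)$, so that $L(x+\chi_\varepsilon)=0$. We write $\|\cdot\|_G$ for the $L^2(G)$ norm and $\|\cdot\|=\|\cdot\|_\Omega$. Derivatives of discrete functions are taken elementwise.

Let $\mathcal T_H$ be a simplicial mesh of $\Omega$ of size $H$, with hat functions $\varphi_z$ supported on the stars $\omega_z$. A submesh $\mathcal M_H$ triangulates the coarse region $\Omega_2$. Put
$$\Omega_1=\Omega\setminus\overline{\Omega_2},\qquad \Gamma=\partial\Omega_2,\qquad \delta=\operatorname{dist}(\Omega_2,\partial\Omega).$$
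The region $\Omega_1$ carries a mesh of size $h$ whose faces on $\Gamma$ refine the coarse faces. Both meshes are shape-regular and quasi-uniform. With a penalty length $\rho$, we assume
$$\delta\ge c_1H,\qquad |\Gamma|\le C_1,\qquad h\le\rho\le\varepsilon\le c_0H. \tag{1}$$
Here $c_1,C_1>0$ are fixed and $c_0$ is sufficiently small.

Let $W_H$ and $W_h^0$ be the continuous piecewise linear spaces on $\Omega_2$ and $\Omega_1$, the latter with zero values on $\partial\Omega$. Given a coarse space $X$, let $V$ consist of the functions that lie in $W_h^0$ on $\Omega_1$ and in $X$ on $\Omega_2$.

On $\Gamma$, let $\mathbf n$ point into $\Omega_2$ and put $\sigma v=a_\varepsilon\nabla v\cdot\mathbf n$. Let $[v]=v|_{\Omega_1}-v|_{\Omega_2}$, and let $\{v\}$ be the average of the two traces. Define
$$A(v,\phi)=\int_\Omega a_\varepsilon\nabla v\cdot\nabla\phi+\int_\Gamma\Big(\frac{\gamma_0}{\rho}[v][\phi]+\gamma_1\rho[\sigma v][\sigma\phi]-\{\sigma v\}[\phi]-\beta[v]\{\sigma\phi\}\Big),$$
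$$|||v|||^2=\|\nabla v\|^2+\rho^{-1}\|[v]\|_\Gamma^2+\rho\|[\sigma v]\|_\Gamma^2+\rho\|\{\sigma v\}\|_\Gamma^2 .$$
The method seeks $u_{h,H}\in V$ with $A(u_{h,H},\phi)=\int_\Omega f\phi$ for all $\phi\in V$.

As in [DW], we fix $\beta\in\mathbb R$, $0<\gamma_1\le C_1$ and $\gamma_0\ge\alpha_0/\gamma_1$, with $\alpha_0$ sufficiently large. The norm above is then equivalent to that of [DW]. Constants in $\lesssim$ depend only on $\Omega$, $a$, the mesh regularity, and the fixed constants just listed.

**The classical coarse space.** For $K\in\mathcal M_H$, choose a simplex $S_K\supset K$ with $\operatorname{diam}S_K\le C_1H$ and $\operatorname{dist}(K,\partial S_K)\ge c_1H$. Let $w_K\in H_0^1(S_K)^n$ solve $L(x+w_K)=0$. The oversampling space of [DW] is $X^{\rm os}=EW_H$, where
$$Ev|_K=v+w_K\cdot\nabla v|_K. \tag{2}$$

### 1.2 Previous results

For $X=X^{\rm os}$, $a\in C^1$ and $\rho=\varepsilon$, the main theorem of Deng and Wu [DW] states
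$$
\begin{aligned}
|||u-u_{h,H}|||\lesssim{}&\Big(\sqrt\varepsilon+\frac\varepsilon H+\frac h\varepsilon|\Omega_1|^{1/2}\Big)\|\nabla u_0\|_{L^\infty}+H\|f\|\\
&+\frac{H^2}{\sqrt\varepsilon}\,\frac{\|\nabla^2u_0\|_{\Omega_\Gamma}}{|\Omega_\Gamma|^{1/2}}+\varepsilon^2\|\nabla f\|_{\Omega_\Gamma},
\end{aligned}\tag{3}
$$
where $\Omega_\Gamma$ is a layer of width about $H$ along $\Gamma$. This bound diverges as $\varepsilon\to0$ with $H$ fixed.

Our setting makes three features of [DW] explicit. Convexity justifies the estimate $\|u_0\|_{H^2}\lesssim\|f\|$ used there. Smallness of $\varepsilon/H$ is required by their Lemma 4.1. Cutting $\Omega_2$ out of a global coarse mesh is the construction of their Section 6.

The other relevant results are as follows.

* **Oversampling without an interface.** The rate $\sqrt\varepsilon+H+\varepsilon/H$ is due to Efendiev, Hou and Wu [EHW]. Ming and Song [MS] proved it for bounded measurable coefficients and $u_0\in H^2$. See also Li [Li] for interpolation estimates. The Petrov–Galerkin variants [HWZ, SDW] use the same trial space.
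* **Localized orthogonal decomposition (LOD).** LOD [MP, HP], and its coupling with fine elements by Zhang, Deng and Wu [ZDW], give $O(H)$ for arbitrary coefficients. The patches and supports have a logarithmically growing number of coarse layers. Ye [Ye] proved that no deterministic construction with a bounded number of layers and bounded local dimension converges uniformly over all coefficients. His examples have period proportional to $H$.
* **Regularized local problems.** These reduce resonance in the computation of correctors and homogenized coefficients [GH, Mo, AAP]. Gloria and Habibi [GH] also estimate the error in the solution. Their sharper bounds are interior ones or concern problems without boundary.

### 1.3 New results

**Theorem 1 (the original method).** Let $X=X^{\rm os}$ and $\log(\varepsilon/\rho)\le\varepsilon^{-1/3}$. The method is well posed, and
$$|||u-u_{h,H}|||\lesssim\Big(H+\frac\varepsilon H\Big)\|f\|+\frac h\varepsilon\|\nabla u_0\|_{\Omega_1}.$$

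The second line of (3) disappears, as do the hypotheses $\nabla u_0\in L^\infty$ and $f\in H^1(\Omega_\Gamma)$. The condition on $\rho$ always holds for $\rho=\varepsilon$. Unless $h$ is exponentially small, it also covers $\rho=h$, which [DW] use in computations but do not analyze.

**Theorem 2 (sharpness).** On $\Omega=(0,1)^2$ there are fixed smooth $a$ and $f$ with the following property. Take the uniform meshes and oversampling triangles of Section 6, whose oversampling ratio is fixed but may be arbitrarily large. If $H$ and $\varepsilon/H$ are small enough, then
$$\inf_{v\in V}\|\nabla(u-v)\|\gtrsim H+\frac\varepsilon H+\frac h\varepsilon\|\nabla u_0\|_{\Omega_1}\qquad(X=X^{\rm os}).$$
This remains true if all continuity constraints between elements are dropped.

On these meshes, no Galerkin, Petrov–Galerkin or discontinuous Galerkin method with these trial functions can have an error of smaller order than $\sqrt\varepsilon$. To do better we change the basis.

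**The filtered coarse space.** Fix an integer $k\ge1$ and a width $\ell>0$, and put
$$\tau=\frac{\ell^2}{64\Lambda k^2}.$$
For every vertex $z$ of $\mathcal T_H$ fix an element $K_z\ni z$, taken in $\mathcal M_H$ if $z\in\overline{\Omega_2}$. For $z\in\overline{\Omega_2}$, choose a Lipschitz domain $S_z\supset\omega_z$ with $\operatorname{dist}(\omega_z,\partial S_z)\ge\ell$ and $\operatorname{diam}S_z\le C_1(H+\ell)$. Starting from $w^0=0$, solve
$$w^j+\tau L(x+w^j)=w^{j-1},\qquad w^j\in H_0^1(S_z)^n,\qquad j=1,\dots,k.$$
Put $w_z=w^k$ and $X^{\rm fil}=EW_H$, where now
$$Ev=v+\sum_{z\in\overline{\Omega_2}}\varphi_z\,w_z\cdot\nabla v|_{K_z}. \tag{4}$$

There is one basis function per coarse vertex, supported in two layers of elements. The local problems do not use the period cell. If $\delta\ge H+\ell$, one can take $S_z\subset\Omega$, so no data outside $\Omega$ are needed.

**Theorem 3 (exponentially small resonance).** Let $X=X^{\rm fil}$, $\rho=h$, and
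$$2\sqrt{\Lambda/\lambda}\;k\varepsilon\le\ell\le kH. \tag{5}$$
The method is well posed, and, uniformly in $k$ and $\ell$,
$$|||u-u_{h,H}|||\lesssim\Big(H+\frac{H\varepsilon}{\delta^{3/2}}+e^{-k}\Big)\|f\|+\frac h\varepsilon\|\nabla u_0\|_{\Omega_1}. \tag{6}$$
Suppose in addition that $k\ge\log(1/H)$, $\delta\ge\varepsilon^{2/3}$, $h\le\varepsilon H\delta^{-1/2}$, and that $\Omega_1$ lies within distance $C_1\delta$ of $\partial\Omega$. Then
$$|||u-u_{h,H}|||\lesssim H\|f\|,\qquad\text{and, if }\beta=1,\qquad\|u-u_{h,H}\|\lesssim H^2\|f\|. \tag{7}$$
The energy rate $H$ is optimal over $f\in L^2$.

For example, take $k=\lceil\log(1/H)\rceil$.

* An oversampling width of order $\varepsilon\log(1/H)$ suffices, compared with $H\log(1/H)$ for LOD. A single coarse layer, $\ell=H$, suffices whenever $\varepsilon\log(1/H)\le cH$.
* In the geometry of [DW], where $\delta\simeq H$, the choice $H\simeq\varepsilon^{2/3}$ gives energy error $O(\varepsilon^{2/3})$.
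* With $\delta\simeq\varepsilon^{2/3}$ and $H\simeq\varepsilon$, the errors are $O(\varepsilon)$ in energy and $O(\varepsilon^2)$ in $L^2$.

To my knowledge, all three theorems are new. As in [DW], the coefficient is periodic and regular, and local problems are solved exactly. We make no claim for the rougher coefficients allowed in [MS] or by LOD.

## 2. Standard tools

Let $d=\operatorname{dist}(\cdot,\partial\Omega)$, $\Sigma_t=\{x\in\Omega:d<t\}$ and $\Omega^t=\{x\in\Omega:d>t\}$. Let $\mathcal N_s(G)$ be the $s$-neighbourhood of a set $G$.

**Traces.** For an element $K$ and $0<s\lesssim\operatorname{diam}K$,
$$\|g\|_{\partial K}^2\lesssim s^{-1}\|g\|_K^2+s\|\nabla g\|_K^2. \tag{8}$$
The multiplicative trace inequality and Hardy's inequality give
$$\|g\|_{\Sigma_t}^2\lesssim t\|g\|\,\|g\|_{H^1(\Omega)}\quad(g\in H^1),\qquad\|g\|_{\Sigma_t}\lesssim t\|\nabla g\|\quad(g\in H_0^1). \tag{9}$$

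**Regularity** [GT, Ch. 8; Gr, Ch. 3]. We have $\chi\in W^{1,\infty}\cap H^2_{\rm loc}$, $u\in H^2(\Omega)$ and $\|u_0\|_{H^2(\Omega)}\lesssim\|f\|$. The interior $H^2$ estimate and Caccioppoli's inequality at scale $\varepsilon$ give
$$\varepsilon\|\nabla^2v\|_G\lesssim\|\nabla v\|_{\mathcal N_\varepsilon(G)}+\varepsilon\|Lv\|_{\mathcal N_\varepsilon(G)}, \tag{10}$$
$$\|\nabla v\|_G+\varepsilon\|\nabla^2v\|_G\lesssim\varepsilon^{-1}\|v\|_{\mathcal N_\varepsilon(G)}+\varepsilon\|Lv\|_{\mathcal N_\varepsilon(G)}. \tag{11}$$

For $v=u$, estimate (10) holds for every $G\subset\Omega$, with the neighbourhood intersected with $\Omega$. To see this, rescale a ball $B$ of radius $\varepsilon$ to unit size. The constant in the Dirichlet $H^2$ estimate on the convex set $\frac12B\cap\Omega$ is bounded in terms of its diameter and the coefficients [Gr, §§3.1–3.2]. Apply that estimate to a cutoff of $u-c$. Take $c=0$ if $\frac12B$ meets $\partial\Omega$, and the mean over $\frac12B$ otherwise. Poincaré's inequality applies in both cases.

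**Two-scale expansion** [JKO, §1.4; DW, §3]. We have
$$u=u_0+\chi_\varepsilon\cdot\nabla u_0+\theta+r,\qquad L\theta=0,\quad r\in H_0^1(\Omega),\quad\|\nabla r\|\lesssim\varepsilon\|f\|. \tag{12}$$
Only $u_0\in H^2$ is needed here. The corrector and flux corrector are bounded, so $L(u-u_0-\chi_\varepsilon\cdot\nabla u_0)$ is the divergence of a field bounded pointwise by $C\varepsilon|\nabla^2u_0|$.

## 3. An interior expansion without a boundary-layer remainder

The first lemma is of a known type. Its proof is the usual duality argument of periodic homogenization; compare [Sh, Ch. 3].

**Lemma 4.** If $\Sigma_\varepsilon\subset G\subset\Omega$ and $t\ge\varepsilon$, then
$$\|\nabla u\|_G\lesssim\|\nabla u_0\|_G+\varepsilon\|f\|, \tag{13}$$
$$\|\nabla\theta\|_{\Omega^t}\lesssim\varepsilon t^{-1/2}\|f\|. \tag{14}$$

*Proof.* Put $b=(1-d/\varepsilon)_+\,\chi_\varepsilon\cdot\nabla u_0$. Then $\theta+b\in H_0^1(\Omega)$, so $\|\nabla\theta\|\lesssim\|\nabla b\|$. By the product rule and (9),
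$$\varepsilon^{-1}\|b\|+\|\nabla b\|\lesssim\|\nabla u_0\|_{\Sigma_\varepsilon}+\varepsilon\|f\|\lesssim\sqrt\varepsilon\,\|f\|.$$
The first of these inequalities and (12) give (13).

Let $q=\theta\,1_{\Sigma_t}$. Let $v$ and $v_0$ be the oscillatory and homogenized solutions with right-hand side $q$. By (9), $\|\nabla v_0\|\lesssim t\|q\|$, and then $\|\nabla v_0\|^2_{\Sigma_\varepsilon}\lesssim\varepsilon t\|q\|^2$. Applying (13) to $v$ gives $\|\nabla v\|_{\Sigma_\varepsilon}\lesssim\sqrt{\varepsilon t}\,\|q\|$.

Test $Lv=q$ with $\theta+b$ and use $L\theta=0$:
$$\|q\|^2=\int a_\varepsilon\nabla v\cdot\nabla b-\int qb\lesssim\varepsilon\sqrt t\,\|q\|\,\|f\|.$$
Caccioppoli's inequality with the cutoff $\min(1,d/t)$ gives $\|\nabla\theta\|_{\Omega^t}\lesssim t^{-1}\|q\|$. This proves (14). ∎

We now expand $u$ around its own cell average instead of $u_0$. Put $Y=(-\frac12,\frac12)^n$ and
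$$\Omega'=\Omega^{\delta/2},\qquad M=(1+\varepsilon\delta^{-3/2})\|f\|,$$
$$\bar u(x)=\int_Yu(x+\varepsilon y)\,dy,\qquad R=u-\bar u-\chi_\varepsilon\cdot\nabla\bar u.$$

**Proposition 5.** We have
$$\|\nabla^2\bar u\|_{\Omega'}+\varepsilon^{-1}\|\nabla R\|_{\Omega'}+\varepsilon^{-2}\|R\|_{\Omega'}\lesssim M.$$

*Proof.* We use the lattice differences $D_iv=(v(\cdot+\varepsilon e_i)-v)/\varepsilon$, which commute with $L$. This device appears in [MSt, AKS].

*Step 1: a bound for $\nabla Du$.* Let $t=\delta/4$. By (1) we may assume $\varepsilon\le t/8$. Cover $\Omega^t$ by balls $B$ of radius $t/8$ centred in $\Omega^t$, such that the balls $3B\subset\Omega^{t/2}$ have bounded overlap.

We have $LD_iu=D_if$, and $|\int(D_if)\phi|\le\|f\|_{3B}\|\nabla\phi\|$ for $\phi\in H_0^1(2B)$. So Caccioppoli's inequality gives, for any constant $c$,
$$\|\nabla D_iu\|_B\lesssim\|f\|_{3B}+t^{-1}\|D_iu-c\|_{2B}.$$
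By (12) and periodicity,
$$D_iu=D_iu_0+\chi_\varepsilon\cdot D_i\nabla u_0+D_i\theta+D_ir.$$
Taking for $c$ the mean of $D_iu_0$ over $2B$, we obtain
$$\|D_iu-c\|_{2B}\lesssim t\|\nabla^2u_0\|_{3B}+\|\nabla\theta\|_{3B}+\|\nabla r\|_{3B}.$$
Summing squares and using (12) and (14) gives
$$\|\nabla Du\|_{\Omega^{\delta/4}}\lesssim M. \tag{15}$$

*Step 2: a local estimate.* We claim that, for every axis-parallel cube $Q$ of side $\varepsilon$ with $4Q\subset\Omega$,
$$\|\nabla^2\bar u\|_Q+\varepsilon^{-1}\|\nabla R\|_Q+\varepsilon^{-2}\|R\|_Q\lesssim\|\nabla Du\|_{2Q}+\|f\|_{2Q}. \tag{16}$$
By scaling and translation, take $\varepsilon=1$ and $Q=Y$. Call the right-hand side $T$. The derivative $\partial_i\bar u(x)$ is the average of $D_iu$ over a face of $x+Y$. Hence $\|\nabla^2\bar u\|_Y\lesssim T$.

Let $\zeta(x)=\prod_i(1-|x_i|)_+$. It vanishes outside $2Y$, and its integer translates sum to one. Define the periodic function
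$$p=\sum_{m\in\mathbb Z^n}(\zeta u)(\cdot+m).$$
Subtracting $c+\xi\cdot(x+\chi)$ from $u$ changes neither side of (16). So we may assume $\int_{2Y}Du=0$ and $\int_Yp=0$.

For $x\in2Y$,
$$p(x)-u(x)=\sum_m\zeta(x+m)\big(u(x+m)-u(x)\big).$$
Only terms with $x+m\in2Y$ contribute. Each such difference is a sum of at most $n$ terms $\pm D_iu(x+m')$ with $x+m'\in2Y$. By Poincaré's inequality,
$$\|p-u\|_{H^1(2Y)}\lesssim\|Du\|_{H^1(2Y)}\lesssim T.$$
Periodicity and the equation for $u$ give
$$\int_Ya\nabla p\cdot\nabla p=\int a\nabla p\cdot\nabla(\zeta p)=\int f\zeta p+\int a\nabla(p-u)\cdot\nabla(\zeta p)\lesssim T\|\nabla p\|_Y.$$
Thus $\|p\|_{H^1(Y)}\lesssim T$, so $\|u\|_{H^1(2Y)}\lesssim T$ and $\|\bar u\|_{H^2(Y)}\lesssim T$. Since $\chi\in W^{1,\infty}$, (16) follows.

Finally, sum the squares of (16) over the grid cubes that meet $\Omega'$, and apply (15). ∎

The set $\Omega'$ is convex and contains a ball whose radius is half the inradius of $\Omega$. It is therefore a Lipschitz domain, uniformly in $\delta$. From now on $\bar u$ denotes an extension of $\bar u|_{\Omega'}$ with $\|\bar u\|_{H^2(\mathbb R^n)}\lesssim M$.

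## 4. The local correctors

Define
$$\|g\|_{1,G}=H^{-1}\|g\|_G+\|\nabla g\|_G,\qquad\|g\|_{2,G}=\|g\|_{1,G}+\varepsilon\|\nabla^2g\|_G.$$
On a coarse element, $\|\varphi_zg\|_{2,K}\lesssim\|g\|_{2,K}$ and $\|\chi_\varepsilon\|_{2,K}\lesssim H^{n/2}$. Put $K^+=\mathcal N_{c_1H/2}(K)$. Set $\kappa=\varepsilon/H$ in the classical case and $\kappa=e^{-k}$ in the filtered case.

**Lemma 6.** Let $(w,G)=(w_K,K^+)$ in the classical case. Let $(w,G)=(w_z,\omega_z)$ in the filtered case, and assume (5). Then
$$\|w\|_{L^\infty}\lesssim\varepsilon,\qquad\|w-\chi_\varepsilon\|_{2,G}\lesssim\kappa H^{n/2}.$$

*Proof.* We argue componentwise.

*Classical case.* The function $w_K-\chi_\varepsilon$ is $L$-harmonic in $S_K$ with boundary values $-\chi_\varepsilon$. By the maximum principle it is $O(\varepsilon)$. Caccioppoli's inequality at scale $H$, followed by (10), gives the claim.

*Filtered case.* Write $S=S_z$ and $y_j=\chi_\varepsilon-w^j$. Then
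$$y_j+\tau Ly_j=y_{j-1}\ \text{ in }S,\qquad y_j=\chi_\varepsilon\ \text{ on }\partial S,\qquad y_0=\chi_\varepsilon.$$
Let $p_j=(I+\tau L)^{-j}\chi_\varepsilon$ be the $\varepsilon$-periodic solutions of the same recursion. The maximum principle gives $|y_j|,|p_j|\le\|\chi_\varepsilon\|_{L^\infty}$. This proves the first claim.

On mean-zero $\varepsilon$-periodic functions, $L\ge4\pi^2\lambda\varepsilon^{-2}$. By (5), $\tau\ge\varepsilon^2/(16\lambda)$. So each step divides the $L^2$ norm of $p_j$ over a period cell by at least $1+\pi^2/4>e$. With $G'=\mathcal N_\varepsilon(\omega_z)$, we get
$$\|p_j\|_{G'}\lesssim\varepsilon H^{n/2}e^{-j}.$$

The differences $q_j=y_j-p_j$ satisfy the same recursion in $S$, with $q_0=0$. They also satisfy $\|q_j\|_S\le m:=C\varepsilon(kH)^{n/2}$. Put
$$\alpha=\frac1{2\sqrt{\Lambda\tau}}=\frac{4k}\ell,\qquad\phi=\exp\big(\alpha\min\{\operatorname{dist}(\cdot,\partial S),\ell/2\}\big)-1,\qquad Z_j=\|\phi q_j\|_S.$$
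Since $|\nabla\phi|\le\alpha(\phi+1)$,
$$\tau\int_Sa_\varepsilon\nabla q_j\cdot\nabla(\phi^2q_j)\ge-\tau\int_Sq_j^2\,a_\varepsilon\nabla\phi\cdot\nabla\phi\ge-\tfrac14(Z_j+m)^2.$$
Testing the recursion with $\phi^2q_j\in H_0^1(S)$ therefore gives
$$Z_j^2\le Z_{j-1}Z_j+\tfrac12Z_j^2+\tfrac12m^2.$$
Hence $Z_j\le2Z_{j-1}+m$, and so $Z_j+m\le2^jm$.

Since $\ell\ge2\varepsilon$, we have $\phi+1=e^{2k}$ on $G'$. Thus, for $j\le k$,
$$\|q_j\|_{G'}\le2^ke^{-2k}m\lesssim\varepsilon H^{n/2}e^{-k},$$
because $k^{n/2}(2/e)^k$ is bounded.

So $y_{k-1}$ and $y_k$ are both $O(\varepsilon H^{n/2}e^{-k})$ in $L^2(G')$. The same holds for $\varepsilon^2Ly_k=\varepsilon^2\tau^{-1}(y_{k-1}-y_k)$. Applying (11) to $y_k$ finishes the proof. ∎

## 5. Proofs of Theorems 1 and 3

We treat both spaces together. Put
$$\mathcal E=HM+\kappa\|f\|.$$
By (1),
$$HM\lesssim(H+\varepsilon H^{-1/2})\|f\|\lesssim H^{1/2}\|f\|. \tag{17}$$
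In particular, $\mathcal E\simeq(H+\varepsilon/H)\|f\|$ in the classical case.

### Step 1. Stability

Let $v\in W_H$. Lemma 6 gives $\|Ev-v\|_{\Omega_2}\lesssim\varepsilon\|\nabla v\|_{\Omega_2}$. By the inverse and Poincaré inequalities,
$$\|\nabla v\|_K\lesssim H^{-1}\inf_c\|v-c\|_K\lesssim\|\nabla Ev\|_K+H^{-1}\|Ev-v\|_K.$$
We sum the squares and absorb the last term, which is possible for $c_0$ small. Lemma 6 also gives $\|\nabla Ev\|_{\Omega_2}+\varepsilon\|\nabla^2Ev\|_{\Omega_2}\lesssim\|\nabla v\|_{\Omega_2}$. Using (8) with $s=\varepsilon$, we conclude that
$$\sqrt\varepsilon\,\|\nabla Ev\|_\Gamma\lesssim\|\nabla v\|_{\Omega_2}\lesssim\|\nabla Ev\|_{\Omega_2}. \tag{18}$$
In particular, $|||\cdot|||$ is a norm on $V$.

Coercivity now follows as in [DW]. For $\phi\in V$ put
$$I=\int a_\varepsilon\nabla\phi\cdot\nabla\phi+\gamma_1\rho\|[\sigma\phi]\|_\Gamma^2,\qquad J=\gamma_0\rho^{-1}\|[\phi]\|_\Gamma^2.$$
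We have $\{\sigma\phi\}=\sigma(\phi|_{\Omega_2})+\frac12[\sigma\phi]$ and $\rho\le\varepsilon$. So (18) gives $\rho\|\{\sigma\phi\}\|_\Gamma^2\le CI/\gamma_1$, with $C$ independent of $\gamma_0$ and $\gamma_1$. For $\alpha_0$ large,
$$A(\phi,\phi)\ge I+J-|1+\beta|\Big(\frac{C}{\gamma_0\gamma_1}\Big)^{1/2}\sqrt{IJ}\gtrsim|||\phi|||^2.$$

By Cauchy–Schwarz, $A$ is bounded on $V+(H^2\cap H_0^1)$. So the method is well posed, and Strang's lemma gives
$$|||u-u_{h,H}|||\lesssim\inf_{v\in V}|||u-v|||+\sup_{0\ne\phi\in V}\frac{|A(u,\phi)-\int f\phi|}{|||\phi|||}. \tag{19}$$

### Step 2. Approximation on the coarse mesh

Let $\bar v$ be the nodal interpolant of $\bar u$ on all of $\mathcal T_H$. Let $\bar v_K$ be the affine extension of $\bar v|_K$, and put
$$\xi_K=\nabla\bar v_K,\qquad P_K=\bar v_K+\chi_\varepsilon\cdot\xi_K.$$
Then $LP_K=0$. Let $B_K$ be the closed ball of radius $3H$ about the centroid of $K$. Let $j_K$ be the maximum of $|\xi_T-\xi_K|$ over coarse elements $T\subset B_K$.

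The Bramble–Hilbert lemma gives
$$H^{n/2}j_K+\|\bar u-\bar v_K\|_{1,B_K}\lesssim H\|\nabla^2\bar u\|_{B_K}.$$
On $\Omega'$ we have $u-P_K=R+(\bar u-\bar v_K)+\chi_\varepsilon\cdot\nabla(\bar u-\bar v_K)$. Proposition 5, and (10) applied to $u-P_K$, therefore yield
$$\sum_{K\in\mathcal T_H}\Big(H^nj_K^2+\|u-P_K\|^2_{1,B_K\cap\Omega'}\Big)+\sum_{K\in\mathcal M_H}\|u-P_K\|_{2,K}^2\lesssim H^2M^2. \tag{20}$$

Let $G$ be a union of elements of $\mathcal M_H$. Then $\|\nabla\bar u\|_G\le\|\nabla u\|_{\mathcal N_\varepsilon(G)}$ and $|\mathcal N_\varepsilon(G)\cup\Sigma_\varepsilon|\lesssim|G|+\varepsilon$. Also $\|\nabla u_0\|_{L^6}\lesssim\|f\|$. By (13), Hölder's inequality and (17),
$$\Big(\sum_{K\subset G}H^n|\xi_K|^2\Big)^{1/2}\lesssim\|\nabla\bar u\|_G+HM\lesssim(|G|+H)^{1/3}\|f\|. \tag{21}$$

Put $\tilde w_z=w_z$ if the space is filtered and $z\in\overline{\Omega_2}$. In all other cases put $\tilde w_z=\chi_\varepsilon$. Define
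$$U=\bar v+\sum_z\varphi_z\tilde w_z\cdot\xi_{K_z}\in H^1(\Omega),$$
where the sum runs over all vertices of $\mathcal T_H$. On $K\in\mathcal T_H$,
$$U-P_K=\sum_{z\in K}\varphi_z\Big((\tilde w_z-\chi_\varepsilon)\cdot\xi_{K_z}+\chi_\varepsilon\cdot(\xi_{K_z}-\xi_K)\Big).$$
On $K\in\mathcal M_H$, we have $E\bar v=U$ in the filtered case, and $E\bar v-P_K=(w_K-\chi_\varepsilon)\cdot\xi_K$ in the classical case. In both cases, Lemma 6, (20) and (21) give
$$\|u-U\|_{1,\Omega'}^2+\sum_{K\in\mathcal M_H}\|u-E\bar v\|_{2,K}^2\lesssim\mathcal E^2. \tag{22}$$

### Step 3. Matching across the interface

The term $H^2/\sqrt\varepsilon$ in (3) arises from choosing the approximations on the two sides of $\Gamma$ independently. We instead adapt the fine approximation to the coarse one.

**Claim.** There is $g\in H^1(\mathbb R^n)$, supported in $\overline{\Omega'}$, such that
$$\|\nabla g\|+\rho^{-1/2}\|u+g-E\bar v\|_\Gamma\lesssim\mathcal E. \tag{23}$$

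Let $\eta=\min\{1,(2d/\delta-1)_+\}$ on $\Omega$, and let $g_0=\eta(U-u)$, extended by zero. Then $u+g_0=U$ on $\Gamma$. Since $|\nabla\eta|\lesssim H^{-1}$, (22) gives $\|\nabla g_0\|\lesssim\mathcal E$. In the filtered case, $g=g_0$ proves the claim.

In the classical case, $E\bar v$ is discontinuous along $\Gamma$. We correct $g_0$ using logarithmic face cutoffs of the kind familiar from domain decomposition [TW].

Let $F=K\cap K'$ be a coarse face in $\Gamma$, with $K\in\mathcal M_H$. Let $s_F$ be the distance to the relative boundary of $F$, and put
$$\eta_F=\frac{\big(s_F-C_*\operatorname{dist}(\cdot,F)\big)_+}{\max(s_F,\rho)}.$$
By shape regularity, $B(y,cs_F(y))\subset K\cup K'$ for $y\in F$. So $s_F\lesssim\operatorname{dist}(\cdot,F)$ outside $\operatorname{int}(K\cup K')$. Also $s_F\le H+\operatorname{dist}(\cdot,F)$. Hence, for a fixed large $C_*$, the function $\eta_F$ vanishes outside
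$$G_F=\operatorname{int}(K\cup K')\cap K^+\subset\Omega'.$$
In particular it vanishes on all other coarse faces.

We have $0\le\eta_F\le1$ and $|\nabla\eta_F|\lesssim1/\max(s_F,\rho)$. On $F$, $\eta_F=\min(1,s_F/\rho)$. Since $|\{s_F<t\}|\lesssim t^2H^{n-2}$ for $t\lesssim H$, it follows that
$$\|\nabla\eta_F\|^2+\rho^{-1}\|1-\eta_F\|_F^2\lesssim H^{n-2}\mathcal L,\qquad\mathcal L=1+\log(H/\rho).$$
The hypothesis of Theorem 1 gives $\mathcal L\lesssim\varepsilon^{-1/3}$.

On $G_F$ define
$$m_F=(w_K-\chi_\varepsilon)\cdot\xi_K+\chi_\varepsilon\cdot\sum_z\varphi_z(\xi_K-\xi_{K_z}).$$
Then $m_F=E\bar v-U$ on $F$. By Lemma 6,
$$|m_F|\lesssim\varepsilon(|\xi_K|+j_K),\qquad\|\nabla m_F\|_{G_F}\lesssim H^{n/2}\Big(\frac\varepsilon H|\xi_K|+j_K\Big).$$

Take $g=g_0+\sum_F\eta_Fm_F$. On $F$ we have $u+g-E\bar v=(\eta_F-1)m_F$. Because $|\Gamma|\le C_1$, the elements with a face in $\Gamma$ have total volume $O(H)$. By (17), (20) and (21), the square of the left-hand side of (23) is at most a constant times
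$$\mathcal E^2+\sum_FH^n\Big(j_K^2+\frac{\varepsilon^2\mathcal L}{H^2}(|\xi_K|+j_K)^2\Big)\lesssim\mathcal E^2+\varepsilon^{5/3}H^{-4/3}\|f\|^2.$$
Finally,
$$\varepsilon^{5/6}H^{-2/3}=H^{1/6}(\varepsilon/H)^{5/6}\le H+\varepsilon/H.$$
This proves the claim.

### Step 4. Approximation on the fine mesh

Let $g_\rho$ be the mollification of $g$ at radius $\rho$. Let $I_h$ be fine nodal interpolation, and put $g_h=I_hg_\rho$. Since $\rho<\delta/2$, we have $g_h\in W_h^0$.

Put $g^\sharp(x)=\rho^{-n/2}\|\nabla g\|_{B(x,2\rho)}$. Since $h\le\rho$, on every closed fine element
$$|\nabla g_h|+h^{-1}|g_h-g_\rho|\lesssim g^\sharp.$$
Fubini's theorem and $|\Gamma\cap B(y,2\rho)|\lesssim\rho^{n-1}$ give $\|g^\sharp\|^2+\rho\|g^\sharp\|_\Gamma^2\lesssim\|\nabla g\|^2$. Also $\|g-g_\rho\|\lesssim\rho\|\nabla g\|$, so (8) with $s=\rho$ gives $\rho^{-1}\|g-g_\rho\|_\Gamma^2\lesssim\|\nabla g\|^2$. Therefore
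$$\|\nabla g_h\|_{\Omega_1}+\rho^{1/2}\|\nabla g_h\|_\Gamma+\rho^{-1/2}\|g-g_h\|_\Gamma\lesssim\mathcal E. \tag{24}$$

Define $v^*\in V$ by $v^*=I_hu+g_h$ on $\Omega_1$ and $v^*=E\bar v$ on $\Omega_2$. Then
$$[u-v^*]=(u-I_hu)+(g-g_h)-(u+g-E\bar v).$$
The flux from the coarse side is controlled by (22) and (8) with $s=\varepsilon$. Combining (22)–(24) with the standard interpolation and trace bounds for $u-I_hu$, we get
$$|||u-v^*|||\lesssim\mathcal E+h\|\nabla^2u\|_{\Omega_1}+\sqrt{\rho h}\,\|\nabla^2u\|_{\Omega_1\cap\mathcal N_h(\Gamma)}. \tag{25}$$

It remains to bound the last two terms. Put $m_1=\|\nabla u_0\|_{\Omega_1}$ and $Z=\Omega\cap\mathcal N_{2\varepsilon}(\partial\Omega_1)$, which contains $\Sigma_\varepsilon$. For $K\in\mathcal T_H$, integration along lines normal to its faces, followed by Poincaré's inequality, gives
$$\|\psi\|^2_{\mathcal N_{2\varepsilon}(\partial K)}\lesssim\frac\varepsilon H\|\psi\|_{B_K}^2+\varepsilon H\|\nabla\psi\|_{B_K}^2\lesssim\frac\varepsilon H\|\psi\|_K^2+\varepsilon H\|\nabla\psi\|_{B_K}^2.$$
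Apply this to an $H^1$ extension of $\nabla u_0$ and sum over $K\subset\overline{\Omega_1}$. With (13), we obtain
$$\|\nabla u\|_Z\lesssim\sqrt{\varepsilon/H}\,m_1+H\|f\|,\qquad\|\nabla u\|_{\Omega_1\cup Z}\lesssim m_1+H\|f\|.$$
By (10),
$$h\|\nabla^2u\|_{\Omega_1}\lesssim\frac h\varepsilon m_1+H\|f\|.$$

If $\rho=h$, this also bounds the last term of (25). For any $\rho\le\varepsilon$, (10) bounds that term by a constant times
$$\sqrt{h/\varepsilon}\,\big(\|\nabla u\|_Z+\varepsilon\|f\|\big)\lesssim\sqrt{h/H}\,m_1+H\|f\|\lesssim\frac h\varepsilon m_1+\Big(H+\frac\varepsilon H\Big)\|f\|.$$
So under the hypotheses of either theorem,
$$|||u-v^*|||\lesssim\mathcal E+\frac h\varepsilon m_1. \tag{26}$$

### Step 5. Consistency

Let $\phi\in V$ with $\phi|_{\Omega_2}=Ev$. Since $a_\varepsilon\nabla u\in H^1(\Omega)^n$, elementwise integration by parts gives
$$A(u,\phi)-\int f\phi=\sum_F\int_F(a_\varepsilon\nabla u\cdot\mathbf n_F)\,[Ev-v].$$
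The sum runs over the coarse faces interior to $\Omega_2$. In the filtered case $Ev$ is continuous, so the sum vanishes.

In the classical case, Lemma 6 and (8) give
$$\|Ev-v\|_{\partial K}\lesssim\varepsilon H^{-1/2}\|\nabla v\|_K,\qquad\|\nabla u\|_{\partial K}\lesssim\varepsilon^{-1/2}\|u-P_K\|_{2,K}+H^{(n-1)/2}|\xi_K|.$$
By (18), (20) and (21),
$$\Big|A(u,\phi)-\int f\phi\Big|\lesssim\Big(\sqrt{\varepsilon/H}\,HM+\frac\varepsilon H\|f\|\Big)\|\nabla v\|_{\Omega_2}\lesssim\mathcal E\,|||\phi|||.$$
Together with (19) and (26), this proves Theorem 1 and estimate (6).

### Step 6. The remaining assertions of Theorem 3

Under the additional hypotheses, (9) gives $m_1\lesssim\sqrt\delta\,\|f\|$. So (6) implies the energy bound in (7), for every $f\in L^2$.

Let $\beta=1$ and $e=u-u_{h,H}$. Let $\psi\in H_0^1(\Omega)$ solve $L\psi=e$, and let $\psi_{h,H}$ be the corresponding discrete solution. Integration by parts gives $A(\psi,e)=\|e\|^2$. Symmetry and Step 5 give $A(\psi_{h,H},e)=0$. Hence
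$$\|e\|^2=A(\psi-\psi_{h,H},e)\lesssim H\|e\|\cdot H\|f\|,$$
which is the $L^2$ bound.

For optimality, place $n+2$ disjointly supported bumps of width comparable to $H$ in each element of $\mathcal M_H$. Their number exceeds $\dim X$. So some nonzero combination $f$ of them satisfies $\int a_\varepsilon\nabla v\cdot\nabla f=0$ for all $v\in V$. For this right-hand side and every $v\in V$,
$$\|f\|^2=\int a_\varepsilon\nabla(u-v)\cdot\nabla f\lesssim H^{-1}\|f\|\,\|\nabla(u-v)\|.$$
Thus $\|\nabla(u-v)\|\gtrsim H\|f\|$. ∎

## 6. Proof of Theorem 2

**The example.** On $\Omega=(0,1)^2$ take
$$\mu(t)=1+\tfrac12\sin2\pi t,\qquad a(y)=\operatorname{diag}\big(1/\mu(y_1),\,\mu(y_1)\big),\qquad f=2\pi^2\sin\pi x_1\sin\pi x_2.$$
The homogenized matrix is the identity, so $u_0=\sin\pi x_1\sin\pi x_2$.

In this section $H$ and $h$ denote side lengths. The meshes consist of grid squares of these sizes, cut by parallel diagonals. We assume that $1/H$, $N=H/\varepsilon$ and $\varepsilon/h$ are integers. Let $\Omega_2=(\delta,1-\delta)^2$, where $\delta\le1/4$ is a positive multiple of $H$.

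Fix any integer $m\ge1$. Let $S_K$ be the dilate of $K$ about its centroid by the factor $3m+1$. The legs of $S_K$ then lie on coarse grid lines.

**Harmonic coordinates.** We use the classical change of variables for laminates [BCO]:
$$y=\Phi(x)=\big(x_1+\varepsilon\nu(x_1/\varepsilon),\,x_2\big),\qquad\nu(t)=\frac{1-\cos2\pi t}{4\pi}.$$
Since $1+\nu'=\mu$, the map $\Phi$ is bi-Lipschitz with constant $2$, and $L=-\mu(x_1/\varepsilon)\Delta_y$. It moves points by at most $\varepsilon$ and preserves each coarse grid line.

Put $\tilde u=u_0\circ\Phi\in H_0^1(\Omega)$. If $F$ is smooth and $\partial_1F=f$, then $L(u-\tilde u)=\partial_1(F-F\circ\Phi)$. Hence
$$\|\nabla(u-\tilde u)\|\lesssim\varepsilon. \tag{27}$$

In the variable $y$, every classical trial function on $K$ has the form
$$v=c+\xi_1(y_1-\varepsilon\Theta)+\xi_2y_2. \tag{28}$$
Here $\Theta$ is harmonic in $\Phi(S_K)$ with boundary values $\nu(x_1/\varepsilon)$. In particular $0\le\Theta\le1$.

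Let $B$ be the disc of radius $H/8$ about the centroid of $K$. For large $N$, we have $B\subset K\cap\Phi(K)$ and $\|\nabla\Theta\|_B\lesssim1$.

**The function $\Theta$ stays away from affine functions.** We claim that, for large $N$,
$$\min_{\zeta\in\mathbb R^2}\|\nabla\Theta-\zeta\|_B\gtrsim1. \tag{29}$$
Move the right-angle vertex of $K$ to the origin and rescale by $1/H$. This does not change the left-hand side of (29). The resulting function $\Theta_N$ depends only on $N$ and on which of the two orientations $K$ has. Its domain converges to a fixed triangle $\hat S$, and for large $N$ it coincides with $\hat S$ near the midpoints of the legs.

Suppose (29) fails along a sequence $N\to\infty$. A subsequence of $\Theta_N$ converges locally smoothly in $\hat S$ to a harmonic function $\Theta_\infty$. This limit is affine on a disc, and hence affine on $\hat S$.

On the vertical leg, $\Theta_N=0$, because $\nu$ vanishes at the integers. The odd reflections of $\Theta_N$ are uniformly bounded and harmonic near the midpoint of this leg. So $\Theta_\infty=0$ on a segment of the vertical leg.

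On the horizontal leg, the boundary values have period $1/N$ in the rescaled variable $y_1$. Their mean is
$$\int_0^1\nu(1+\nu')\,dt=\frac1{4\pi}.$$
Let $\Psi_N$ be the bounded harmonic extension of these periodic data to the half-plane containing $\hat S$. Then $\Psi_N\to1/(4\pi)$ locally uniformly in the open half-plane. Odd reflection of $\Theta_N-\Psi_N$ shows that $\Theta_\infty=1/(4\pi)$ on a segment of the horizontal leg.

An affine function cannot equal two different constants on a vertical and a horizontal segment. This contradiction proves (29).

**The coarse error.** Let $K\subset[1/4,3/8]^2$, so that $f\gtrsim1$ and $\partial_1u_0\gtrsim1$ on $B$. For $v$ as in (28), put $e(y)=u_0(y)-v(y)$.

We have $-\Delta e=f$ on $B$. Testing with a nonnegative bump function scaled to $B$ gives
$$H^2\lesssim\|\nabla e\|_B.$$
Next, $\nabla e=\nabla u_0-\xi+\varepsilon\xi_1\nabla\Theta$, and $\nabla u_0$ is within $O(H^2)$ of a constant in $L^2(B)$. So (29) gives
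$$\varepsilon|\xi_1|\lesssim\|\nabla e\|_B+H^2\lesssim\|\nabla e\|_B.$$
Also
$$H\lesssim\|\partial_1u_0\|_B\lesssim\|\nabla e\|_B+H|\xi_1|.$$
Multiplying the last inequality by $\varepsilon/H$ gives $\varepsilon\lesssim\|\nabla e\|_B$. Thus $\|\nabla e\|_B\gtrsim H^2+\varepsilon$.

For small $H$ there are at least $cH^{-2}$ such elements. Summing squares and returning to the variable $x$, we obtain
$$\|\nabla(\tilde u-v)\|_{\Omega_2}\gtrsim H+\varepsilon/H. \tag{30}$$

**The fine error.** The region $\Omega_1$ is a union of grid squares $Q$ of side $\varepsilon$. On such a square, with centre $x_Q$,
$$\partial_1\tilde u=\mu(x_1/\varepsilon)\,\partial_1u_0(x_Q)+O(\varepsilon).$$
The $L^2(Q)$ distance from $\mu(x_1/\varepsilon)$ to the piecewise constants on the fine mesh is at least $c(h/\varepsilon)|Q|^{1/2}$. Indeed, the ratio of this distance to $(h/\varepsilon)|Q|^{1/2}$ depends only on the integer $\varepsilon/h$. It is positive for each such integer, and by Taylor's formula it has a positive limit as $\varepsilon/h\to\infty$.

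Since $\partial_1v$ is piecewise constant on $\Omega_1$,
$$\|\nabla(\tilde u-v)\|_{\Omega_1}\ge c\,\frac h\varepsilon\|\partial_1u_0\|_{\Omega_1}-C\varepsilon. \tag{31}$$
By symmetry, $\|\nabla u_0\|_{\Omega_1}=\sqrt2\,\|\partial_1u_0\|_{\Omega_1}$.

Combine (27), (30) and (31). For small $\varepsilon/H$, the $O(\varepsilon)$ terms are absorbed by the term $H$. No continuity between elements was used. ∎

## Attribution of the construction

The recursion defining $w_z$ adapts the regularized and iterated corrector problems of [GH, Mo]. It can also be read as an implicit Euler discretization of a parabolic local problem, in the spirit of [AAP]. The gluing in (4) is the partition-of-unity idea of [MB].

## References

[AAP] A. Abdulle, D. Arjmand, E. Paganoni, *A parabolic local problem with exponential decay of the resonance error for numerical homogenization*, arXiv:2001.05543.

[AKS] S. Armstrong, T. Kuusi, C. Smart, *Large-scale analyticity and unique continuation for periodic elliptic equations*, Comm. Pure Appl. Math. 76 (2023).

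[BCO] I. Babuška, G. Caloz, J. Osborn, *Special finite element methods for a class of second order elliptic problems with rough coefficients*, SIAM J. Numer. Anal. 31 (1994).

[DW] W. Deng, H. Wu, *A combined finite element and multiscale finite element method for the multiscale elliptic problems*, arXiv:1211.3614.

[EHW] Y. Efendiev, T. Y. Hou, X.-H. Wu, *Convergence of a nonconforming multiscale finite element method*, SIAM J. Numer. Anal. 37 (2000).

[GH] A. Gloria, Z. Habibi, *Reduction of the resonance error in numerical homogenisation II: correctors and extrapolation*, arXiv:1409.1155.

[Gr] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[HP] P. Henning, D. Peterseim, *Oversampling for the multiscale finite element method*, Multiscale Model. Simul. 11 (2013).

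[HWZ] T. Y. Hou, X.-H. Wu, Y. Zhang, *Removing the cell resonance error in the multiscale finite element method via a Petrov–Galerkin formulation*, Commun. Math. Sci. 2 (2004).

[JKO] V. Jikov, S. Kozlov, O. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.

[Li] G. Li, *On the convergence analysis of MsFEM with oversampling: Interpolation error*, arXiv:2507.14548.

[MB] J. M. Melenk, I. Babuška, *The partition of unity finite element method: basic theory and applications*, Comput. Methods Appl. Mech. Engrg. 139 (1996).

[Mo] J.-C. Mourrat, *Efficient methods for the estimation of homogenized coefficients*, Found. Comput. Math. 19 (2019).

[MP] A. Målqvist, D. Peterseim, *Localization of elliptic multiscale problems*, Math. Comp. 83 (2014).

[MS] P. Ming, S. Song, *Error estimate of multiscale finite element method for periodic media revisited*, arXiv:2207.10853.

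[MSt] J. Moser, M. Struwe, *On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus*, Bol. Soc. Brasil. Mat. 23 (1992).

[SDW] F. Song, W. Deng, H. Wu, *A combined finite element and oversampling multiscale Petrov–Galerkin method for the multiscale elliptic problems with singularities*, J. Comput. Phys. 305 (2016).

[Sh] Z. Shen, *Periodic Homogenization of Elliptic Systems*, Birkhäuser, 2018.

[TW] A. Toselli, O. Widlund, *Domain Decomposition Methods: Algorithms and Theory*, Springer, 2005.

[Ye] C. Ye, *An order-one lower bound on the error of scalable generalized multiscale finite element space constructions*, arXiv:2607.13888.

[ZDW] K. Zhang, W. Deng, H. Wu, *A combined multiscale finite element method based on the LOD technique for the multiscale elliptic problems with singularities*, arXiv:2202.13044.
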